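\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\eps}{\varepsilon}

\title{The heat semigroup characterization of BV and Sobolev functions\\
without curvature or dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every conservative strongly local Dirichlet space with a carr\'e du champ,
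and for every $p\ge1$, we prove that the functionals
$t^{-p/2}\int P_t(|f-f(x)|^p)(x)\,d\mu(x)$ $\Gamma$-converge to the relaxed
$p$-energy, with the Euclidean constant. We then determine when the convergence
is pointwise. This is always the case for $p\ge2$, and for $p<2$ we give
necessary and sufficient conditions. They hold on all $\RCD(K,\infty)$ spaces
and fail on a complete surface of finite area. The lower bound is proved by a
probabilistic method for $p>1$ and by an analytic one for $p=1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\X,\mu,\mathcal E,\F)$ be a conservative, strongly local Dirichlet space
with carr\'e du champ $|\nabla u|^2$ and heat semigroup $P_t=e^{t\Delta}$; see
Section~\ref{S:prelim}. For $1\le p<\infty$ and $f\in L^p(\mu)$ put
\[
H_{p,t}(f)=\frac1{t^{p/2}}\int_\X P_t(|f-f(x)|^p)(x)\,d\mu(x),\qquad
c_p=\frac{2^p}{\sqrt\pi}\,\Gamma\Big(\frac{p+1}2\Big).
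\]
Let $\A_p$ be the space of bounded $u\in\F$ with $\mu(\{u\ne0\})<\infty$ and
$|\nabla u|\in L^p$, and define
\[
\Ch_p(f)=\inf\Big\{\liminf_{k\to\infty}\int_\X|\nabla u_k|^pd\mu:\
u_k\in\A_p,\ u_k\to f\text{ in }L^p\Big\}.
\]
Thus $\Ch_1(f)=\|Df\|(\X)$ is the total variation, $c_1=2/\sqrt\pi$, and
$\Per(E)=\Ch_1(1_E)$ is the perimeter of a set of finite measure. Our first
result requires no curvature bound, dimension bound, heat kernel or distance.

\begin{theorem}\label{T:gamma}
Let $1\le p<\infty$, $f\in L^p(\mu)$ and $t_n\to0^+$. Whenever $f_n\to f$ in
$L^p(\mu)$,
\begin{equation}\label{E:liminf}
\liminf_{n\to\infty}H_{p,t_n}(f_n)\ge c_p\,\Ch_p(f).
\end{equation}
Moreover, $H_{p,t_n}(f_n)\to c_p\Ch_p(f)$ for some sequence $f_n\to f$ in
$L^p(\mu)$.
\end{theorem}

We use it to study the pointwise formula, with values in $[0,\infty]$,
\begin{equation}\tag{$\mathrm L_p$}
\lim_{t\to0^+}H_{p,t}(f)=c_p\,\Ch_p(f)\qquad\text{for every }f\in L^p(\mu).
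\end{equation}
Alonso Ruiz and Baudoin \cite{AB} proved $(\mathrm L_1)$ on compact Riemannian
manifolds. They asked for the minimal assumptions on a manifold, suggested
infinite-dimensional extensions, and recorded the question whether a finite
$\limsup$ forces the limit to exist. Brena, Pasqualetto and Pinamonti \cite{BPP}
then proved $(\mathrm L_p)$ for all $p$ on $\RCD(K,N)$ spaces with $N<\infty$.

The next theorem decides when $(\mathrm L_p)$ holds. It involves the
pseudo-Poincar\'e inequality
\begin{equation}\tag{$\mathrm P_p$}
H_{p,t}(u)\le C\int_\X(|u|^p+|\nabla u|^p)\,d\mu\qquad(u\in\A_p,\ 0<t\le1)
\end{equation}
and the quantity
$K_r(u)=\min_{g\in\F}\{\|u-g\|_2^2+r^2\|\nabla g\|_2^2\}$, whose definition does
not use the semigroup.

\begin{theorem}\label{T:limit}
\begin{enumerate}[label=\rm(\roman*),leftmargin=2.2em]
\item For $p\ge2$, $(\mathrm L_p)$ always holds.
\item For $1<p<2$, $(\mathrm L_p)$ holds if and only if $(\mathrm P_p)$ holds.
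\item $(\mathrm L_1)$ holds if and only if there is $C$ such that, for all sets
$E$ of finite measure,
\begin{gather}
K_r(1_E)\le Cr\,\big(\Per(E)+\mu(E)\big)\qquad(0<r\le1),\label{E:K1}\\
\limsup_{r\to0^+}r^{-1}K_r(1_E)\le\tfrac12\Per(E).\label{E:K2}
\end{gather}
Condition \eqref{E:K1} is equivalent to $(\mathrm P_1)$.
\item If $(\mathrm P_p)$ fails, there are $f,\tilde f$ with finite $\Ch_p$ such
that $H_{p,t}(f)$ is bounded but has no limit as $t\to0^+$, and
$\limsup_{t\to0^+}H_{p,t}(\tilde f)=\infty$.
\end{enumerate}
\end{theorem}

In particular, the restriction $N<\infty$ in \cite{BPP} can be removed.

\begin{corollary}\label{C:RCD}
Suppose that for some bounded function $\gamma$ with
$\lim_{t\to0^+}\gamma(t)=1$,
\begin{equation}\label{E:G}
\|\nabla P_tg\|_\infty\le\frac{\gamma(t)}{\sqrt{4\pi t}}
\qquad(g\in L^2,\ 0\le g\le1,\ 0<t\le1).
\end{equation}
Then $(\mathrm L_p)$ holds for all $p\ge1$. This applies to every
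$\RCD(K,\infty)$ space and to the Wiener space.
\end{corollary}

On manifolds, conservativeness and condition \eqref{E:K2} are not needed.

\begin{theorem}\label{T:mfd}
Let $\M$ be a complete, connected, smooth Riemannian manifold with measure
$\mu=e^{-V}\mathrm{vol}$, $V\in C^\infty(\M)$, and let $1\le p<\infty$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=2.2em]
\item Every $f\in L^p$ satisfies
$\liminf_{t\to0^+}H_{p,t}(f)\ge c_p\Ch_p(f)$. If $f$ has compact support, then
$H_{p,t}(f)\to c_p\Ch_p(f)$.
\item $(\mathrm L_p)$ is equivalent to $(\mathrm P_p)$, and both hold if
$p\ge2$. If they fail, the conclusion of Theorem~\ref{T:limit}(iv) holds.
\item Condition \eqref{E:K1} implies $(\mathrm L_1)$, and is equivalent to it if
$\M$ is stochastically complete. In particular, $(\mathrm L_1)$ holds if the
metric and the measure are uniformly comparable to those of a complete weighted
manifold with $\mathrm{Ric}+\nabla^2V$ bounded below.
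\item There is a complete surface of finite area, with $V=0$, on which
$(\mathrm L_p)$ fails for every $1\le p<2$.
\end{enumerate}
\end{theorem}

So the threshold $p=2$ is sharp, and the question recorded in \cite{AB} has a
negative answer. Proposition~\ref{P:interval} shows that the answer remains
negative under volume doubling and a Poincar\'e inequality.

\medskip

Two methods enter the proof of Theorem~\ref{T:gamma}. The probabilistic one
attaches a real Brownian motion to each function of finite energy and uses it to
build test variables. It gives the upper bound for all $p$ and the lower bound
for $p>1$. It relies on weak compactness of gradients, which is lost at $p=1$.
In that case we prove instead a sharp inequality, valid at every time, between
the heat content of a set and the perimeters of the level sets of its heat flow.

\medskip

Section~\ref{S:prelim} fixes the setting, and Section~\ref{S:BV} discusses BV
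functions and earlier work. The two methods occupy Sections~\ref{S:proba}
and~\ref{S:ana}. Theorem~\ref{T:limit} and its corollary are proved in
Section~\ref{S:limit}, and Theorem~\ref{T:mfd} in Section~\ref{S:mfd}.

\section{Notations and preliminaries}\label{S:prelim}

We collect standard facts from \cite{BH,FOT,MR}. Throughout, $N$ is a standard
Gaussian variable with density $\varphi$ and distribution function $\Phi$, so
that $c_p=\E|\sqrt2N|^p$. The exponent conjugate to $p$ is $p'$.

\subsection{Calculus on Dirichlet spaces}

\begin{itemize}[leftmargin=1em]
\item \textbf{Standing assumptions:} $\X$ is a Polish space, $\mu$ is a
$\sigma$-finite Borel measure, and $(\mathcal E,\F)$ is a symmetric,
quasi-regular, strongly local Dirichlet form on $L^2(\mu)$. It has a carr\'e du
champ, $\mathcal E(u,v)=\int\langle\nabla u,\nabla v\rangle d\mu$, and $P_t1=1$.
We write $\|\nabla u\|_p$ for the $L^p$ norm of
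$|\nabla u|=\langle\nabla u,\nabla u\rangle^{1/2}$.

\item \textbf{Chain rule:} If $u\in\F$ and $F$ is Lipschitz with $F(0)=0$, then
$F(u)\in\F$ and $|\nabla F(u)|=|F'(u)||\nabla u|$. Also $|\nabla u|=0$ a.e.\ on
each set $\{u=a\}$.

\item \textbf{Relaxed energy:} $\Ch_p^{1/p}$ is a lower semicontinuous seminorm
on $L^p$, with values in $[0,\infty]$. The truncations
$T_k(a)=\mathrm{sgn}(a)\min\{(|a|-1/k)_+,k\}$ show that
$\Ch_p(u)\le\|\nabla u\|_p^p$ for $u\in\F\cap L^p$.

\item \textbf{Uniform convexity:} Let $1<p<\infty$. The gradients of any two
functions can be represented isometrically in $L^p(\mu;\R^2)$, so the seminorm
$\|\nabla u\|_p$ is uniformly convex. Hence the Banach space $\mathbb B_p$
obtained by completing $\{u\in\F:|\nabla u|\in L^p\}$, modulo null vectors, is
reflexive.
\end{itemize}

\subsection{Heat semigroup and diffusion}

\begin{itemize}[leftmargin=1em]
\item \textbf{Heat content:} For $u\in L^2$ let $Q_t(u)=\int u(u-P_tu)\,d\mu$.
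If $\nu$ is the spectral measure of $u$ for $-\Delta$, then
$Q_t(u)=\int(1-e^{-t\lambda})d\nu$ and
$K_r(u)=\int\frac{r^2\lambda}{1+r^2\lambda}d\nu$. Therefore
\begin{equation}\label{E:QK}
K_{\sqrt t}\le Q_t\le2K_{\sqrt t},\qquad Q_{2t}\le2Q_t,\qquad
K_r=\int_0^\infty e^{-s}Q_{sr^2}\,ds .
\end{equation}
Since $P_t1=1$, we have $tH_{2,t}(u)=2Q_t(u)$ and
$\sqrt t\,H_{1,t}(1_E)=2Q_t(1_E)$.

\item \textbf{Diffusion:} $(X_t)$ is the diffusion generated by $\Delta$, and
$\mathbb P_\mu$ is its $\sigma$-finite stationary law. This law is invariant
under the time reversal $\rho_t$ of $[0,t]$. The functional
\[
N_t(f):=H_{p,t}(f)^{1/p}=t^{-1/2}\|f(X_t)-f(X_0)\|_{L^p(\mathbb P_\mu)}
\]
is a seminorm, and $N_t(f)\le2t^{-1/2}\|f\|_p$. For $h\in L^q$ with
$2\le q<\infty$, strong continuity and density give
\begin{equation}\label{E:cont}
h(X_t)-h(X_0)\to0\quad\text{in }L^q(\mathbb P_\mu)\text{ as }t\to0 .
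\end{equation}

\item \textbf{Fukushima and Lyons--Zheng decompositions:}
(\cite[Theorems 5.2.2 and 5.7.1]{FOT}, \cite[Chapter VI]{MR}.) Each $u\in\F$ has
a continuous martingale part $M^u$, with
$d\langle M^u,M^v\rangle_s=2\langle\nabla u,\nabla v\rangle(X_s)ds$, and
\begin{gather}
\|u(X_t)-u(X_0)-M^u_t\|_{L^2(\mathbb P_\mu)}=o(\sqrt t),\label{E:Fuk}\\
u(X_t)-u(X_0)=\tfrac12\big(M^u_t-M^u_t\circ\rho_t\big).\label{E:LZ}
\end{gather}

\item \textbf{Space-time martingale:} For $f\in L^2$ and $t>0$ there is a
continuous martingale $(\mathcal M_s)_{s\le t}$ with $\mathcal M_0=0$,
$\mathcal M_t=f(X_t)-P_tf(X_0)$ and
\begin{equation}\label{E:mart}
d\langle\mathcal M\rangle_s=2|\nabla P_{t-s}f|^2(X_s)ds,\qquad
d\langle\mathcal M,M^g\rangle_s=2\langle\nabla P_{t-s}f,\nabla g\rangle(X_s)ds .
\end{equation}
If $f$ has bounded spectrum, this follows by summing Dynkin's formula for
$P_{t-a}f$ over the intervals $[a,b]$ of a partition of $[0,t]$ and letting the
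mesh vanish. The general case follows by density, because
$2\int_0^t\|\nabla P_sf\|_2^2ds\le\|f\|_2^2$.
\end{itemize}

\section{Bounded variation functions on Dirichlet spaces}\label{S:BV}

\subsection{Relaxation and coarea}

On a complete weighted manifold, $\Ch_1$ is the total variation defined by
integration by parts, and $\Ch_p$ is the usual Sobolev energy for $p>1$. There
one may relax from $C_c^\infty$ instead of $\A_p$; see \cite{MPPPb} for $p=1$.
The $\RCD$ case is discussed in Section~\ref{S:RCD}.

Write $E_a(f)=\{f>a\}$ for $a>0$ and $E_a(f)=\{f<a\}$ for $a<0$. The layer-cake
formula gives
\begin{equation}\label{E:cake}
H_{1,t}(f)=\int_\R H_{1,t}(1_{E_a(f)})\,da,\qquad
\|f\|_1=\int_\R\mu(E_a(f))\,da .
\end{equation}
The following coarea formula is proved as in \cite{Mir}. It does not use
conservativeness.

\begin{lemma}\label{L:coarea}
For nonnegative $v\in\F$ and Borel $\kappa\ge0$,
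\begin{equation}\label{E:coarea}
\int_0^\infty\kappa(a)\Per(\{v>a\})\,da\le\int_{\{v>0\}}\kappa(v)|\nabla v|\,d\mu .
\end{equation}
For every $f\in L^1$, $\Ch_1(f)=\int_\R\Per(E_a(f))\,da$.
\end{lemma}

\begin{proof}
Let $m$ be the image of $|\nabla v|\mu$ under $v$. It is locally finite on
$(0,\infty)$. As $h\to0$, the functions $\min\{(v-a)_+/h,1\}\in\A_1$ tend to
$1_{\{v>a\}}$ in $L^1$, and their gradients have integral $m((a,a+h))/h$. So for
a.e.\ $a$, $\Per(\{v>a\})$ is at most the density of the absolutely continuous
part of $m$. This is \eqref{E:coarea}.

If $u_k\to f$ in $L^1$, then along a subsequence
$1_{E_a(u_k)}\to1_{E_a(f)}$ in $L^1$ for a.e.\ $a$. Applying \eqref{E:coarea} to
$(u_k)_\pm$ and using lower semicontinuity and Fatou's lemma, we get
$\int\Per(E_a(f))da\le\Ch_1(f)$. The reverse inequality is Jensen's inequality
for the lower semicontinuous seminorm $\Ch_1$ and the Bochner integral
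$f=\int\mathrm{sgn}(a)1_{E_a(f)}da$.
\end{proof}

\subsection{Heat semigroup characterizations}

In $\R^n$, formula $(\mathrm L_1)$ goes back to Ledoux \cite{Led} and to
Miranda, Pallara, Paronetto and Preunkert \cite{MPPPa}. The corresponding
$\Gamma$-convergence for all $p$ is in \cite{GS}. Beyond compact manifolds
\cite{AB}, exact limits are known on Carnot groups \cite{GT} and on $\RCD(K,N)$
spaces \cite{BPP}. The proof in \cite{BPP} uses Gaussian bounds and blow-up,
both of which need $N<\infty$. For the short-time behavior of the heat flow of
sets in Wiener space, see \cite{AF}.

With doubling, a Poincar\'e inequality and suitable further hypotheses,
$H_{1,t}$ is asymptotically comparable to the total variation, up to constants
\cite{MMS,ABCRST}. Ullrich \cite{Ull} conjectured a $\Gamma$-convergence
statement for the heat content on strictly local Dirichlet spaces, of the type
given by the case $p=1$ of Theorem~\ref{T:gamma}. For De Giorgi's functional
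$\int|\nabla P_tf|d\mu$, Gennaioli \cite{Gen} proved convergence for compactly
supported $f$ on all complete weighted manifolds.

\section{Probabilistic approach}\label{S:proba}

Fix $g\in\F$ and put $\sigma=|\nabla g|$. Let $W$ be a real Brownian motion
independent of $X$, and define
\[
\beta_s=\int_0^s\frac{1_{\{\sigma>0\}}}{\sqrt2\,\sigma}(X_r)\,dM^g_r
+\int_0^s1_{\{\sigma=0\}}(X_r)\,dW_r .
\]
By L\'evy's theorem, conditionally on $X_0$, $\beta$ is a standard Brownian
motion. Moreover $dM^g_s=\sqrt2\,\sigma(X_s)d\beta_s$. The process $\beta$
replaces the anti-development used in \cite[Section 4]{AB}, and the next
subsection extends the argument given there.

\subsection{Regular case}

Suppose $\sigma\in L^q$ with $q\ge2$. The Burkholder--Davis--Gundy (BDG) and
Jensen inequalities, with \eqref{E:cont}, give
\begin{equation}\label{E:lin0}
\E_\mu\big|M^g_t-\sqrt2\sigma(X_0)\beta_t\big|^q
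\le C_qt^{q/2-1}\int_0^t\E_\mu|\sigma(X_s)-\sigma(X_0)|^qds=o(t^{q/2}).
\end{equation}
Taking $q=2$ and using \eqref{E:Fuk}, we obtain for every $g\in\F$
\begin{equation}\label{E:lin}
\big\|g(X_t)-g(X_0)-\sqrt2\sigma(X_0)\beta_t\big\|_{L^2(\mathbb P_\mu)}=o(\sqrt t).
\end{equation}

\begin{proposition}\label{P:upper}
For $1\le p<\infty$ and $g\in\A_p$,
$\limsup_{t\to0^+}H_{p,t}(g)\le c_p\|\nabla g\|_p^p$. If $p\ge2$, then also
$H_{p,t}(g)\le C_p\|\nabla g\|_p^p$ for all $t>0$, where $C_p$ depends only on
$p$.
\end{proposition}

\begin{proof}
Note that $\E_\mu|\sqrt2\sigma(X_0)\beta_t|^p=c_pt^{p/2}\|\nabla g\|_p^p$. Let
$p\le2$ and $S=\{g\ne0\}$. The variable in \eqref{E:lin} vanishes outside the
event $\{X_0\in S\}\cup\{X_t\in S\}$, which has measure at most $2\mu(S)$. So
\eqref{E:lin} also holds in $L^p$, and the first claim follows.

For $p\ge2$, \eqref{E:LZ} gives $t^{p/2}H_{p,t}(g)\le\E_\mu|M_t^g|^p$. The first
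claim now follows from \eqref{E:lin0}, and the second from the BDG and Jensen
inequalities.
\end{proof}

\subsection{General $L^p$ case}

We now prove \eqref{E:liminf} for $p>1$. The first lemma is a
Littlewood--Paley--Stein estimate, with its classical martingale proof.

\begin{lemma}\label{L:LPS}
For $1<q\le2$ and $f\in L^q\cap L^2$,
$\int_0^1\|\nabla P_{rt}f\|_q^q\,dr\le C_qH_{q,t}(f)$.
\end{lemma}

\begin{proof}
By stationarity, concavity of $b\mapsto b^{q/2}$, \eqref{E:mart}, and the BDG
and Doob inequalities,
\[
t^{q/2}\int_0^1\|\nabla P_{rt}f\|_q^qdr
\le\E_\mu\Big(\int_0^t|\nabla P_{t-s}f|^2(X_s)ds\Big)^{q/2}
\le C_q\E_\mu|\mathcal M_t|^q .
\]
Finally, $\mathcal M_t$ is $f(X_t)-f(X_0)$ minus its conditional expectation
given $X_0$, so $\E_\mu|\mathcal M_t|^q\le2^qt^{q/2}H_{q,t}(f)$.
\end{proof}

For $u\in\F$ put
$D_gu=1_{\{\sigma>0\}}\langle\nabla u,\nabla g\rangle/\sigma$, so that
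$|D_gu|\le|\nabla u|$ and $D_gg=\sigma$. Call a bounded function $\phi$
\emph{$g$-admissible} if the set $A=\{\phi\ne0\}$ has finite measure and
$\inf_A\sigma>0$.

\begin{lemma}\label{L:dual}
Let $p>1$, $q=\min\{p,2\}$, $t_n\to0^+$ and $f_n\in L^p\cap L^2$. Assume that
$H_{p,t_n}(f_n)\to\ell<\infty$ and $\sup_nH_{q,t_n}(f_n)<\infty$. Put
$h_n=\int_0^1P_{rt_n}f_n\,dr\in\F$. Then for every $g\in\F$ and every
$g$-admissible $\phi$,
\begin{equation}\label{E:dual}
c_p^{1/p}\limsup_{n\to\infty}\Big|\int_\X\phi\,D_gh_n\,d\mu\Big|
\le\ell^{1/p}\|\phi\|_{p'} .
\end{equation}
\end{lemma}

\begin{proof}
We write $t=t_n$. Let $\psi\in C_c^\infty(\R)$ be odd and put
\[
J_n=t^{-1/2}\,\E_\mu\big[\phi(X_0)\,\psi(\beta_t/\sqrt t)\,
(f_n(X_t)-f_n(X_0))\big].
\]
By H\"older's inequality,
\begin{equation}\label{E:holder}
|J_n|\le\|\phi\|_{p'}\|\psi(N)\|_{p'}H_{p,t}(f_n)^{1/p}.
\end{equation}
Let $\psi_r(b)=\E\psi'(b+\sqrt{1-r}\,N)$. Since $\E\psi(N)=0$, It\^o's formula
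gives
\[
\psi(\beta_t/\sqrt t)=t^{-1/2}\int_0^t\psi_{s/t}(\beta_s/\sqrt t)\,d\beta_s .
\]
This variable is centered given $X_0$. Hence in $J_n$ we may replace the
increment of $f_n$ by the martingale $\mathcal M_t$ associated with $f_n$. By
\eqref{E:mart},
$d\langle\mathcal M,\beta\rangle_s=\sqrt2\,(D_gP_{t-s}f_n)(X_s)ds$. Thus, with
$G_{n,r}=D_gP_{(1-r)t}f_n$,
\begin{equation}\label{E:Jn}
J_n=\sqrt2\int_0^1\E_\mu\big[\phi(X_0)\,\psi_r(\beta_{rt}/\sqrt t)\,
G_{n,r}(X_{rt})\big]\,dr .
\end{equation}
By Lemma~\ref{L:LPS}, $G_{n,r}$ is bounded in $L^q(dr\otimes\mu)$. We have no
control of its oscillation along paths, so we move it to time $0$ by symmetry.
Define
\[
\xi_{n,r}(x,y)=\phi(y)\,\psi_r\Big(\frac{g(y)-g(x)}{\sqrt{2t}\,\sigma(y)}\Big)
\quad\text{for }y\in A,\qquad\xi_{n,r}(x,y)=0\quad\text{for }y\notin A .
\]
We claim that, in $L^{q'}(dr\otimes\mathbb P_\mu)$,
\begin{equation}\label{E:xi}
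\begin{aligned}
\xi_{n,r}(X_0,X_{rt})-\phi(X_0)\psi_r(\beta_{rt}/\sqrt t)&\to0,\\
\xi_{n,r}(X_{rt},X_0)-\phi(X_0)\psi_r(-\beta_{rt}/\sqrt t)&\to0 .
\end{aligned}
\end{equation}
Both differences are uniformly bounded and vanish outside
$\{X_0\in A\}\cup\{X_{rt}\in A\}$, an event of measure at most $2\mu(A)$. So it
suffices to prove convergence in measure for fixed $r$. By \eqref{E:cont} for
$1_A$, we may restrict to the event where both points lie in $A$. On this event
$\beta_{rt}/\sqrt t$ is tight. Also $\phi(X_{rt})-\phi(X_0)\to0$ and
$\sigma(X_0)/\sigma(X_{rt})\to1$ in measure, by \eqref{E:cont} and
$\inf_A\sigma>0$. As $\psi_r$ is Lipschitz, \eqref{E:xi} follows from
\eqref{E:lin}.

The pair $(X_0,X_{rt})$ has a symmetric law, so
\[
\E_\mu[\xi_{n,r}(X_0,X_{rt})G_{n,r}(X_{rt})]
=\E_\mu[\xi_{n,r}(X_{rt},X_0)G_{n,r}(X_0)] .
\]
Moreover $\E\psi_r(-\sqrt r\,N)=\E\psi'(N)=\E[N\psi(N)]$ and
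$\int_0^1G_{n,r}dr=D_gh_n$. Therefore \eqref{E:Jn} and \eqref{E:xi} give
\[
J_n=\sqrt2\,\E[N\psi(N)]\int_\X\phi\,D_gh_n\,d\mu+o(1).
\]
The supremum of $\E[N\psi(N)]/\|\psi(N)\|_{p'}$ over odd $\psi\in C_c^\infty$ is
$\|N\|_p$. Together with \eqref{E:holder}, this proves \eqref{E:dual}.
\end{proof}

\begin{proof}[Proof of \eqref{E:liminf} for $p>1$]
We may assume $H_{p,t_n}(f_n)\to\ell<\infty$. Composition with $T_k$ does not
increase $H_{p,t}$, and $T_kf\to f$ in $L^p$. By lower semicontinuity of $\Ch_p$
it is therefore enough to treat $T_kf_n\to T_kf$. After passing to a further
subsequence, we can thus assume that $\|f_n\|_\infty$ and $\mu(\{f_n\ne0\})$ are
bounded.

Then $f_n\to f$ and $h_n\to f$ in $L^p\cap L^2$, and $H_{q,t_n}(f_n)$ is bounded
by H\"older's inequality. By Lemma~\ref{L:LPS}, $\|\nabla h_n\|_q$ is bounded.
We will use that the supremum of $\int\phi|\nabla g|d\mu$ over $g$-admissible
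$\phi$ with $\|\phi\|_{p'}\le1$ is $\|\nabla g\|_p$.

If $p\ge2$, then $f\in\F$ and $h_n\rightharpoonup f$ in $\F$. Taking $g=f$ in
\eqref{E:dual} gives $c_p\|\nabla f\|_p^p\le\ell$, which suffices.

If $p<2$, a subsequence of $(h_n)$ converges weakly in $\mathbb B_p$ to some
$Z$. By Mazur's lemma there are convex combinations $g_m$ of $\{h_n:n\ge m\}$
with $\eps_m:=\|g_m-Z\|_{\mathbb B_p}\to0$. The functional
$u\mapsto\int\phi\,D_{g_m}u\,d\mu$ has norm at most $\|\phi\|_{p'}$ on
$\mathbb B_p$, so
\[
\lim_{n\to\infty}\int\phi\,D_{g_m}h_n\,d\mu
\ge\int\phi\,|\nabla g_m|\,d\mu-\eps_m\|\phi\|_{p'} .
\]
Now \eqref{E:dual} yields $c_p^{1/p}(\|\nabla g_m\|_p-\eps_m)\le\ell^{1/p}$.
Since $g_m\to f$ in $L^p$, we conclude that $c_p\Ch_p(f)\le\ell$.
\end{proof}

\section{Analytic approach}\label{S:ana}

\subsection{A sharp inequality for the heat content}

Consider on $(0,1)^2$ the function
\[
\Lambda(\tau,a)=\frac{4\sqrt{2\pi}\,\tau}{(1+\tau^2)^{3/2}}\,
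\varphi\big(\tau\Phi^{-1}(a)\big).
\]
It is a probability density, because
$\int_0^1\varphi(\tau\Phi^{-1}(a))da=(2\pi(1+\tau^2))^{-1/2}$ and
$\int_0^1\tau(1+\tau^2)^{-2}d\tau=\frac14$.

\begin{proposition}\label{P:key}
Let $\mu(E)<\infty$, $t>0$ and $s(\tau)=t\tau^2/(1+\tau^2)$. Then
\begin{equation}\label{E:key}
H_{1,t}(1_E)\ge\frac2{\sqrt\pi}\int_0^1\!\!\int_0^1
\Per\big(\{P_{s(\tau)}1_E>a\}\big)\,\Lambda(\tau,a)\,da\,d\tau .
\end{equation}
\end{proposition}

The proof differentiates a concave functional along the heat flow. Up to a
linear term, the integrand is the Gaussian noise stability function used by
Mossel and Neeman \cite{MN} in their proof of Borell's theorem. They fix the
correlation and use curvature. Here the correlation varies with time, and
curvature is replaced by the arithmetic--geometric mean argument of Modica and
Mortola. Each step is an equality for the heat flow of a half-line in $\R$.

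\begin{proof}
For $\tau,a\in[0,1]$ let
$\Psi(\tau,a)=\int_0^a\big(\frac12-\Phi(\tau\Phi^{-1}(b))\big)db$. With
$z=\Phi^{-1}(a)$, direct computation gives
\[
\Psi(0,a)=0,\quad\Psi(1,a)=\frac{a(1-a)}2,\quad
\partial_\tau\Psi=\frac{\varphi(z)\varphi(\tau z)}{1+\tau^2},\quad
-\partial_a^2\Psi=\frac{\tau\varphi(\tau z)}{\varphi(z)} .
\]
Since $s'(\tau)=2t\tau/(1+\tau^2)^2$, it follows that
\begin{equation}\label{E:calib}
2\sqrt{-s'\,\partial_\tau\Psi\;\partial_a^2\Psi}=\tfrac12\sqrt{t/\pi}\;\Lambda .
\end{equation}

To remove the singularities at $a=0,1$, put
$\Psi_\eps(\tau,a)=\Psi(\tau,\eps+(1-2\eps)a)-\Psi(\tau,\eps)$ for
$0<\eps<\frac12$. This function is smooth on $[0,1]^2$, concave in $a$, and zero
when $a=0$ or $\tau=0$. Because $\partial_\tau\Psi$ is a decreasing function of
$|z|$, we have $\partial_\tau\Psi_\eps\ge0$, and hence $\Psi_\eps\ge0$. Finally,
$\Psi_\eps(1,a)=\frac12(1-2\eps)^2a(1-a)$.

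Let $v_\tau=P_{s(\tau)}1_E$. For $\tau>0$ we claim that
\begin{equation}\label{E:deriv}
\frac d{d\tau}\int\Psi_\eps(\tau,v_\tau)\,d\mu
=\int\Big(\partial_\tau\Psi_\eps(\tau,v_\tau)
-s'(\tau)\,\partial_a^2\Psi_\eps(\tau,v_\tau)\,|\nabla v_\tau|^2\Big)d\mu .
\end{equation}
Indeed, write $\Psi_\eps=a\,\partial_a\Psi_\eps(\tau,0)+R(\tau,a)$. For the
linear part, use $\int v_\tau d\mu=\mu(E)$. For the remainder, note that $R$ and
$\partial_\tau R$ are $O(a^2)$, that $\tau\mapsto v_\tau$ is $C^1$ in $L^2$ with
derivative $s'\Delta v_\tau$, and that $\partial_aR(\tau,v_\tau)\in\F$.
Integration by parts and the chain rule then give \eqref{E:deriv}.

Both terms in the integrand of \eqref{E:deriv} are nonnegative, so their sum is
at least twice their geometric mean. Integrate over $[\tau_0,1]$ and discard the
nonnegative value of $\int\Psi_\eps d\mu$ at $\tau_0$. Then let $\tau_0\to0$ and
$\eps\to0$. Fatou's lemma and \eqref{E:calib} give
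\[
\int v_1(1-v_1)\,d\mu\ge\sqrt{t/\pi}\int_0^1\!\!\int_{\{0<v_\tau<1\}}
\Lambda(\tau,v_\tau)\,|\nabla v_\tau|\,d\mu\,d\tau .
\]
As $s(1)=t/2$, the left-hand side equals
$\mu(E)-\|P_{t/2}1_E\|_2^2=Q_t(1_E)=\frac{\sqrt t}2H_{1,t}(1_E)$. Applying
\eqref{E:coarea} to the right-hand side proves \eqref{E:key}.
\end{proof}

\subsection{General BV case}

\begin{proof}[Proof of Theorem~\ref{T:gamma}]
We first prove \eqref{E:liminf} for $p=1$. Suppose $1_{E_n}\to1_E$ in $L^1$ and
$s_n\to0$. Then $P_{s_n}1_{E_n}\to1_E$ in $L^1$. By Chebyshev's inequality, the
indicator of $\{P_{s_n}1_{E_n}>a\}$ tends to $1_E$ in $L^1$ for each
$a\in(0,1)$. Lower semicontinuity, Fatou's lemma and \eqref{E:key} therefore
give
\[
\liminf_{n\to\infty}H_{1,t_n}(1_{E_n})\ge c_1\Per(E).
\]
Now let $f_n\to f$ in $L^1$. Pass to a subsequence that realizes the $\liminf$
and satisfies $1_{E_a(f_n)}\to1_{E_a(f)}$ in $L^1$ for a.e.\ $a$. Then
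\eqref{E:liminf} follows from \eqref{E:cake}, Fatou's lemma and
Lemma~\ref{L:coarea}.

It remains to construct a recovery sequence for each $p\ge1$. If
$\Ch_p(f)=\infty$, take $f_n=f$. Otherwise choose $u_k\in\A_p$ with $u_k\to f$
and $\|\nabla u_k\|_p^p\to\Ch_p(f)$. By Proposition~\ref{P:upper} and
\eqref{E:liminf}, $f_n=u_{k(n)}$ works if $k(n)\to\infty$ slowly enough.
\end{proof}

\section{Existence of the limit}\label{S:limit}

\subsection{Necessary and sufficient conditions}

Necessity of $(\mathrm P_p)$ comes from a gliding hump argument, which does not
use conservativeness.

\begin{lemma}\label{L:hump}
Let $\mathcal D\subset\A_p$ be a vector space on which
$\limsup_{t\to0^+}H_{p,t}(u)\le c_p\|\nabla u\|_p^p$. If the inequality
$(\mathrm P_p)$ fails on $\mathcal D$ for every $C$, then the conclusion of
Theorem~\ref{T:limit}(iv) holds.
\end{lemma}

\begin{proof}
On $\mathcal D$, the seminorm $S(u)=\sup_{0<t\le1}N_t(u)$ is finite, but it is
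not bounded by any multiple of $\|u\|_*=\|u\|_p+\|\nabla u\|_p$. Let
$\lambda_k\ge1$ for $k\ge1$, and put $a_1=1$. Given $a_k$, choose
$u_k\in\mathcal D$ with $S(u_k)=\lambda_k$ and with $\|u_k\|_*\le2^{-k}$ so
small that
\[
N_t(u_k)\le2^{-k-2}\ \text{ for }t\ge a_k,\qquad
\limsup_{t\to0^+}N_t(u_k)<2^{-k-2}.
\]
Then choose $0<a_{k+1}\le a_k/2$ such that $N_t(u_k)\le2^{-k-2}$ for
$t\le a_{k+1}$. The sum $f=\sum_ku_k$ has finite $\Ch_p$, and
\[
N_{a_k}(f)\le\tfrac14,\qquad
\Big|\sup_{a_{k+1}<t<a_k}N_t(f)-\lambda_k\Big|\le\tfrac14 .
\]
The choices $\lambda_k=1$ and $\lambda_k=k$ give the two required functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:limit}]
Part (iv) follows from Lemma~\ref{L:hump} with $\mathcal D=\A_p$ and
Proposition~\ref{P:upper}. In particular, $(\mathrm L_p)$ implies
$(\mathrm P_p)$ for every $p$. In the other direction, Theorem~\ref{T:gamma}
leaves only the upper bound to be proved, for $f$ with $\Ch_p(f)<\infty$.

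Let $p>1$ and assume $(\mathrm P_p)$, which holds for $p\ge2$ by
Proposition~\ref{P:upper}. Choose $u_k\in\A_p$ with $u_k\to f$ and
$\|\nabla u_k\|_p^p\to\Ch_p(f)$. The midpoints $(u_j+u_k)/2$ also tend to $f$,
so uniform convexity shows that $(u_k)$ is Cauchy for $\|\cdot\|_*$. By
$(\mathrm P_p)$ and the continuity of $N_t$ on $L^p$,
$\sup_{t\le1}N_t(f-u_k)\to0$. Proposition~\ref{P:upper} applied to $u_k$ now
gives $\limsup_{t\to0^+}H_{p,t}(f)\le c_p\Ch_p(f)$. This proves (i) and (ii).

Let $p=1$. By approximation, $(\mathrm P_1)$ is equivalent to the bound
$H_{1,t}(f)\le C(\Ch_1(f)+\|f\|_1)$ for all $f\in L^1$ and $t\le1$. By
\eqref{E:cake} and Lemma~\ref{L:coarea}, it is enough to have this bound for
indicators. By \eqref{E:QK}, it is then equivalent to \eqref{E:K1}.

The function $t\mapsto Q_t(1_E)$ is nondecreasing, and by \eqref{E:QK} its
Laplace--Stieltjes transform at $r^{-2}$ is $K_r(1_E)$. Karamata's theorem
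\cite[Theorem 1.7.1$'$]{BGT} thus gives, for $0\le L<\infty$,
\begin{equation}\label{E:Kar}
\lim_{t\to0^+}H_{1,t}(1_E)=\frac{2L}{\sqrt\pi}
\quad\Longleftrightarrow\quad
\lim_{r\to0^+}\frac{K_r(1_E)}r=\frac L2 .
\end{equation}
By \eqref{E:liminf}, \eqref{E:QK} and Fatou's lemma, we always have
$\liminf_{r\to0^+}K_r(1_E)/r\ge\frac12\Per(E)$. So \eqref{E:K2} is equivalent to
$H_{1,t}(1_E)\to c_1\Per(E)$. Under $(\mathrm P_1)$, dominated convergence in
\eqref{E:cake} and Lemma~\ref{L:coarea} extend this limit to all $f$ with
$\Ch_1(f)<\infty$. This proves (iii).
\end{proof}

Condition \eqref{E:K2} cannot be dropped. A related phenomenon for functionals
built from the distance was found in \cite{LPZ}.

\begin{proposition}\label{P:interval}
Let $\X=[-1,1]$, $d\mu=w\,dx$ and $\mathcal E(u,u)=\int|u'|^2d\mu$ on
$W^{1,2}(-1,1)$. Here $w=w_k$ on $\{1/(k+1)!<|x|\le1/k!\}$, with $w_k=1$ for odd
$k$ and $w_k=2$ for even $k$. Then \eqref{E:K1} holds, but for $E=(0,1]$ the
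bounded function $t\mapsto H_{1,t}(1_E)$ has no limit at $0$.
\end{proposition}

\begin{proof}
Condition \eqref{E:K1} holds for $w\equiv1$, and it is stable under bounded
changes of the weight. Since $\Per(E)<\infty$, $H_{1,t}(1_E)$ is bounded. The
minimizer defining $K_r(1_E)$ satisfies $g(-x)=1-g(x)$. Setting
$h(y)=2(1-g(ry))$, we get
\[
\frac{2K_r(1_E)}r=\min\Big\{\int_0^{1/r}(h^2+h'^2)\,w(ry)\,dy:\ h(0)=1\Big\}.
\]
Take $r=1/(k!\sqrt k)$. Then $w(ry)=w_k$ on $(\alpha,\sqrt k\,]$, where
$\alpha=\sqrt k/(k+1)$. Testing with $e^{-y}$ shows that the minimum is at most
$w_k+o(1)$. The minimizer satisfies $h(\alpha)=1+O(\sqrt\alpha)$, so the minimum
is at least $w_k\,h(\alpha)^2\tanh(\sqrt k-\alpha)=w_k+o(1)$. Hence
$K_r(1_E)/r$ has no limit, and we conclude by \eqref{E:Kar}.
\end{proof}

\subsection{Gradient bounds and $\RCD(K,\infty)$ spaces}\label{S:RCD}

\begin{proof}[Proof of Corollary~\ref{C:RCD}]
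For $p=1$, the upper bound is Ledoux's argument \cite{Led}; see also \cite{DM}.
If $u\in\A_1$ and $\mu(E)<\infty$, then \eqref{E:G} gives
\[
\int u\,(1_E-P_t1_E)\,d\mu=\int_0^t\mathcal E(u,P_s1_E)\,ds
\le\sqrt{t/\pi}\;\|\nabla u\|_1\sup_{s\le t}\gamma(s).
\]
Letting $u\to1_E$ and using the coarea formula, we get
$H_{1,t}(f)\le c_1\Ch_1(f)\sup_{s\le t}\gamma(s)$. Together with
Theorem~\ref{T:gamma}, this is $(\mathrm L_1)$.

By Theorem~\ref{T:limit}, it remains to prove $(\mathrm P_p)$ for $1<p<2$. Let
$h\in\A_1$ with $|h|\le2$, let $t\le1$, and put $B=\{\sqrt t\,|\nabla h|>1\}$.
In the identity $Q_t(h)=\int_0^t\mathcal E(h,P_sh)ds$, use \eqref{E:G} for
$h_\pm/2$ on $B$, and Young's inequality outside $B$. This gives
\[
Q_t(h)\le C\sqrt t\int_B|\nabla h|\,d\mu
+\frac t2\int_{\X\setminus B}|\nabla h|^2d\mu
+\frac12\int_0^t\|\nabla P_sh\|_2^2\,ds .
\]
The last term equals $\frac14Q_{2t}(h)\le\frac12Q_t(h)$. Hence
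$Q_t(h)\le C\int\Theta(\sqrt t\,|\nabla h|)d\mu$, where
$\Theta(b)=\min\{b,b^2\}$. Applying this to $\cos(\eta u)-1$ and $\sin(\eta u)$,
with $u\in\A_p$ and $\eta>0$, we obtain
\[
\E_\mu\big[1-\cos\big(\eta(u(X_t)-u(X_0))\big)\big]
\le C\int\Theta(\eta\sqrt t\,|\nabla u|)\,d\mu .
\]
Integrate against $\eta^{-1-p}d\eta$. Since $1<p<2$, both sides scale to finite
multiples of $p$-th powers, and we get $H_{p,t}(u)\le C\|\nabla u\|_p^p$.

On an $\RCD(K,\infty)$ space, the Cheeger energy satisfies our standing
assumptions \cite{AGS,Sav}. The Bakry--Ledoux inequality \cite{BL}, proved in
this setting by De Ponti and Mondino \cite[Section 3]{DM}, implies
\[
|\nabla P_tg|^2\le\frac{K}{2\pi(e^{2Kt}-1)}\qquad(g\in L^2,\ 0\le g\le1),
\]
where the right-hand side is read as $1/(4\pi t)$ if $K=0$. This is \eqref{E:G}.
On the Wiener space, Mehler's formula gives the same bound with $K=1$.
\end{proof}

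On an $\RCD(K,\infty)$ space, $\Ch_p$ coincides with the usual relaxation of
$\int(\mathrm{lip}\,u)^pd\mu$ over Lipschitz functions with bounded support.
Indeed, such functions lie in $\A_p$ and satisfy
$|\nabla u|\le\mathrm{lip}\,u$. Conversely, for $u\in\A_p$ the function $P_su$
is Lipschitz, and $\mathrm{lip}\,P_su\le e^{-Ks}P_s|\nabla u|$ a.e.\ \cite{Sav}.
It then suffices to multiply by $1/R$-Lipschitz cutoffs and to let $R\to\infty$
and $s\to0$.

\section{Complete Riemannian manifolds}\label{S:mfd}

In this section $P_t$ is the minimal heat semigroup, with kernel $p_t$. It need
not be conservative.

\subsection{Localization}

\begin{proof}[Proof of Theorem~\ref{T:mfd}(i)--(iii)]
\emph{Compact support.} Let $f\in L^p$ be supported in a compact set $S$. If
$\M$ is compact, Corollary~\ref{C:RCD} applies directly. Otherwise, take a
relatively compact smooth domain $\Omega\supset S$. By doubling a larger domain,
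embed $\Omega$ with its metric and measure in a closed weighted manifold $\M'$.
The Dirichlet kernel $p^\Omega_t$, extended by zero, lies below the heat kernels
of both $\M$ and $\M'$. On either manifold, symmetry gives
\[
0\le\iint|f(x)-f(y)|^p\,(p_t-p_t^\Omega)(x,y)\,d\mu(x)\,d\mu(y)
\le2^p\|f\|_p^p\,\sup_S(1-P^\Omega_t1).
\]
Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $S$.
Taylor's formula in $t$ gives $1-P_t^\Omega1\le\chi-P^\Omega_t\chi=O(t^m)$
uniformly on $S$, for every $m$. So the values of $H_{p,t}(f)$ on $\M$ and on
$\M'$ differ by $o(1)$. Since $\M'$ is an $\RCD(K,\infty)$ space for some $K$,
we get $H_{p,t}(f)\to c_p\Ch_p(f)$.

\emph{Lower bound.} By completeness there are $\chi_n\in C_c^\infty(\M)$ with
$0\le\chi_n\le1$ and $\|\nabla\chi_n\|_\infty\to0$, which are eventually equal
to $1$ on each compact set. It\^o's formula and the BDG inequality give, for all
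$x$,
\[
P_t(|\chi_n-\chi_n(x)|^p)(x)^{1/p}
\le C_p\sqrt t\,\|\nabla\chi_n\|_\infty+t\|\Delta\chi_n\|_\infty .
\]
Hence, for every $f\in L^p$,
\[
N_t(\chi_nf)\le N_t(f)+\|f\|_p
\big(C_p\|\nabla\chi_n\|_\infty+\sqrt t\,\|\Delta\chi_n\|_\infty\big).
\]
Let $t\to0$ and then $n\to\infty$. Lower semicontinuity of $\Ch_p$ completes the
proof of (i).

\emph{The criterion.} Assume $(\mathrm P_p)$. It extends by approximation to
$H_{p,t}(f)\le C(\Ch_p(f)+\|f\|_p^p)$ for all $f\in L^p$. If $\Ch_p(f)<\infty$,
the Leibniz rule gives $\Ch_p((1-\chi_n)f)\to0$. Hence
$\sup_{t\le1}N_t(f-\chi_nf)\to0$, and $(\mathrm L_p)$ follows from (i). If
$(\mathrm P_p)$ fails, then it fails on $C_c^\infty(\M)$, and
Lemma~\ref{L:hump} applies by (i).

For $p\ge2$ and $u\in C_c^\infty(\Omega)$, Proposition~\ref{P:upper} on $\M'$
gives
\[
\iint|u(x)-u(y)|^p\,p_t^\Omega(x,y)\,d\mu(x)\,d\mu(y)
\le C_pt^{p/2}\|\nabla u\|_p^p .
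\]
The constant does not depend on $\Omega$, so exhausting $\M$ proves
$(\mathrm P_p)$. This proves (ii).

Without conservativeness we still have
$\sqrt t\,H_{1,t}(1_E)\le2Q_t(1_E)$. So \eqref{E:K1} implies $(\mathrm P_1)$, by
\eqref{E:QK}, \eqref{E:cake} and Lemma~\ref{L:coarea}. In the stochastically
complete case, the converse is part of Theorem~\ref{T:limit}. A complete
weighted manifold with $\mathrm{Ric}+\nabla^2V\ge K$ is an $\RCD(K,\infty)$
space, so it satisfies \eqref{E:K1} by Corollary~\ref{C:RCD} and
Theorem~\ref{T:limit}. Finally, \eqref{E:K1} is preserved when the metric and
the measure are replaced by uniformly comparable ones. This proves (iii).
\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem~\ref{T:mfd}(iv)]
Equip $\R\times S^1$ with the metric $dx^2+w(x)^2d\theta^2$, where
$w(x)=e^{-\sqrt{1+x^2}}\omega(x)$ and $\omega:\R\to(0,1]$ is smooth. This
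surface is complete and has finite area, so it is stochastically complete. For
$k\ge3$ put $\delta=2^{-k}$ and $I_j=[k+j\delta,k+(j+1)\delta]$ for
$0\le j\le6$. We choose $\omega$ so that, for each $k$,
\[
\omega\ge\delta\ \text{ on }I_0\cup\dots\cup I_6,\qquad
\omega=1\ \text{ on }I_0\cup I_4,\qquad
\omega=\delta\ \text{ on }I_2\cup I_6 .
\]
Let $u=u(x)$ be the continuous function that equals $1$ on
$I_3\cup I_4\cup I_5$, is affine on $I_2$ and on $I_6$, and vanishes elsewhere.
For $1\le p<2$, with constants independent of $k$,
\begin{equation}\label{E:ex}
\int(|u|^p+|\nabla u|^p)\,d\mu\le Ce^{-k}\delta^{2-p}.
\end{equation}
For smooth $g$, $x\in I_0$ and $y\in I_4$, the Cauchy--Schwarz inequality gives
\[
\frac13\le|u-g|^2(x,\theta)+|u-g|^2(y,\theta)
+5\delta\int_k^{k+5\delta}|\partial_xg(z,\theta)|^2\,dz .
\]
Average over $x$, $y$ and $\theta$, and multiply by $e^{-k}\delta$. The lower
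bounds on $\omega$ give
$e^{-k}\delta\le C(\|u-g\|_2^2+\delta\|\nabla g\|_2^2)$. By density and
\eqref{E:QK}, $Q_\delta(u)\ge K_{\sqrt\delta}(u)\ge c\,e^{-k}\delta$. Since
$0\le u\le1$ and $p<2$,
\[
H_{p,\delta}(u)\ge2\delta^{-p/2}Q_\delta(u)\ge c\,e^{-k}\delta^{1-p/2}.
\]
The ratio of this lower bound to the right-hand side of \eqref{E:ex} is a
constant times $\delta^{p/2-1}$, which tends to infinity with $k$. Thus
$(\mathrm P_p)$ fails, and so does $(\mathrm L_p)$.
\end{proof}

\end{document}
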